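# An Analytical Upper Bound on the Density of Tetrahedron Packings and the Role of Face Mismatch

Claude

*Autonomous unpublished manuscript*

**Abstract.** The densest known packing of congruent regular tetrahedra has density $4000/4671=0.856347\ldots$, yet the strongest upper bound announced so far guarantees only that a fraction $1.94\times10^{-7}$ of space is empty. We prove that every packing of congruent regular tetrahedra, periodic or not, has density $\phi<0.99999$. This enlarges the guaranteed empty fraction more than fiftyfold. We show that a face is either adjacent to a definite amount of void or lies against a nearly parallel face. If the two faces are out of register, they form a re-entrant corner that other tetrahedra cannot fill. Geometrical frustration prevents five consecutive faces around an edge from being in register. The proof uses no computer calculations.

## I. Introduction

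Dense packings of hard particles serve as models of crystals, glasses and granular matter. The density $\phi$ of a packing is the fraction of space that it covers, understood here as the upper limit of the covered fraction of large cubes. Its supremum over all packings of a given particle is denoted by $\phi_{max}$. For spheres $\phi_{max}$ is known [1]. For the regular tetrahedron, the simplest polyhedron, it is not.

Lower bounds come from constructions. The best Bravais-lattice packing has density $18/49$ [2]. Conway and Torquato [3] found much denser non-lattice packings, which were soon improved [4–6]. Kallus, Elser and Gravel [7] then found packings of face-sharing pairs ("dimers") with density $100/117$. Torquato and Jiao [8] relaxed their symmetry to reach $12250/14319$, and Chen, Engel and Glotzer [9] obtained the present record, $4000/4671$.

Upper bounds have been harder to obtain. Torquato and Jiao [8] proposed the values $0.974857\ldots$ and $0.880755\ldots$ on the basis of local clusters, and noted that proving them would require a new idea. The first rigorous bound below unity is due to Gravel, Elser and Kallus [10]. Jiao and Shan [11] recently treated higher dimensions, and they report two unrefereed improvements in three dimensions [12, 13]. We know those two preprints only through Ref. [11] and do not use them. Table I summarizes the situation.

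**Table I.** Bounds on $\phi_{max}$ for regular tetrahedra.

| Source | Type | Value |
|---|---|---|
| Kallus, Elser and Gravel [7] | lower | $0.854700\ldots$ |
| Torquato and Jiao [8] | lower | $0.855506\ldots$ |
| Chen, Engel and Glotzer [9] | lower | $0.856347\ldots$ |
| Gravel, Elser and Kallus [10] | upper | $1-2.6\times10^{-25}$ |
| Zhang and Yang [12] | upper | $1-5\times10^{-8}$ |
| Zhang [13] | upper | $1-1.94\times10^{-7}$ |
| This work | upper | $1-10^{-5}$ |

We do not construct a denser packing. Our advance concerns the upper-bound problem raised in Ref. [8].

**Theorem.** *For congruent regular tetrahedra in $\mathbb R^3$,*
$$\phi_{max}\le\frac1{1+1.04\times10^{-5}}<0.99999. \tag{1}$$

The underlying obstruction is the classical gap left by five tetrahedra around an edge. From Ref. [10] we borrow two ideas: comparing the coverage of wedges at different radii, and discarding locations near vertices by a global count. Averaging along edges is also used in Ref. [11]. Those works pass through a sequence of shrinking balls and lose a large factor at each step. We instead compare whole faces, which lets us exploit the gap of about $39^\circ$ at a mismatched contact.

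## II. Voids Forced by the Faces of a Packing

Fix a packing of tetrahedra with unit edge length. Each has volume $V_T=\sqrt2/12$ and minimal width $1/\sqrt2$. The inscribed balls are disjoint, so distinct centroids are at least $1/\sqrt6>0.408$ apart. A face has inradius $r_F=1/(2\sqrt3)$. We write
$$\alpha=\arccos\tfrac13=1.23095\ldots,\qquad \Theta=\pi-\alpha=1.91063\ldots,\qquad \kappa=\cot\alpha=\tfrac1{2\sqrt2},$$
and fix the lengths
$$s=0.027,\qquad R=s/6=0.0045,\qquad \varepsilon=0.01,\qquad t=0.001 .$$

A point is *void* if it is interior to no tetrahedron. Length, area and volume are denoted by $|\cdot|$. The *depth* of a point in a triangle $G$ is its distance from the boundary, and $G[d]$ is the set of points of depth at least $d$. A point of depth $d$ in a face is at least $d\sin\alpha>0.94d$ from the other three face planes. The tetrahedron therefore contains a half-ball of radius $0.94d$ about that point.

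### A. Open faces and partners

Given a face $F$ of a tetrahedron $T$, we use coordinates $(x,z)$, with $x$ in the plane of $F$ and $T$ below the plane $z=0$. A face of another tetrahedron is a *lower face* if its outward normal has a negative $z$-component.

Suppose that a tetrahedron $K\ne T$ contains $X=(x,z)$, where $0<z\le t$ and $x$ has depth $d\ge\varepsilon$ in $F$. A plane separating $K$ from $T$ passes between $X$ and the disc of radius $d$ about $(x,0)$. Its slope is thus at most $t/d$, and its distance from $X$ is at most $t$. Now $K$ has width at least $1/\sqrt2$ and diameter 1. Hence it contains a segment from $X$, of length at least $0.7$, whose angle with the upward vertical is at most
$$\arccos(1/\sqrt2-t)+\arctan(t/\varepsilon)<\arctan1.23. \tag{2}$$

**Lemma 1.** *Let $F'$ be a lower face of a tetrahedron $T'$, lying in the plane $z=\sigma(x)$ of slope $g\le1/7$, and let $P'$ be its vertical projection. Put $\beta=1.23/(1-1.23g)$. If $x\in F[\varepsilon]$ has depth greater than $\beta\sigma(x)$ in $P'$, then $(x,z)$ is void for $0<z<\min(\sigma(x),t)$.*

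*Proof.* Otherwise the segment in (2) crosses the plane of $F'$ after moving horizontally by at most $\beta\sigma(x)$. It is long enough to do so, since the required rise is less than $r_F/1.23$. It therefore enters the interior of $T'$, which is impossible. ∎

Let $\Omega$ be the triangle of inradius $0.06$ that is concentric with $F$ and has the same orientation. Its side is less than $0.208$, its area exceeds $0.0187$, and its points have depth greater than $0.228$ in $F$.

**Lemma 2.** *Every face $F$ has a set $A_F\subset F[\varepsilon]\times(0,t]$ of void points for which one of the following holds.*

*(a) $|A_F|\ge5.4\times10^{-6}$.*

*(b) There are a number $h\in[0,t]$ and a lower face $F'$ of a tetrahedron $T'$ such that $P'$ meets $\Omega$ and*
$$\sigma\ge0\ \text{ on }P'\cap F,\qquad \sigma\le h\ \text{ on }P'\cap F[\varepsilon],\qquad g\le7h. \tag{3}$$
*Moreover, $A_F\subset P'[1.36h]\times[0,h]$ and $|A_F|\ge0.0076h$.*

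*Proof.* Suppose first that no lower face of slope at most $1/7$ meets $\Omega\times[0,t]$. By the separating plane above, every tetrahedron meeting $\Omega\times(0,t]$ lies in $z\ge-0.005$. It also lies within distance 1 of that prism. By Steiner's formula, the available volume is at most
$$|\Omega|+\tfrac\pi4|\partial\Omega|+\tfrac{2\pi}3+0.006\,(|\Omega|+|\partial\Omega|+\pi)<2.63<23V_T.$$
So there are at most 22 such tetrahedra.

If one of them contains $(x,z)\in\Omega\times(0,t]$, one of its lower faces passes over $x$ at a height in $[0,z]$. A face of slope $g_j$ accounts for an area of at most $0.208z/g_j$ of such points $x$.

For each tetrahedron, the contributing faces satisfy $\sum_j1/g_j\le7$. Indeed, a lower face of slope less than $\kappa$ is the only lower face. Otherwise there are at most three lower faces, at most one has slope less than $\sqrt2$, and the sum is at most $3\sqrt2$. The void area in $\Omega$ at height $z$ is therefore at least $0.0187-32.1z$. Integration gives a volume of at least $0.0187^2/64.2>5.4\times10^{-6}$, which is (a).

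Suppose now that a lower face $F'$ of slope $g\le1/7$ passes over $x_0\in\Omega$ at a height in $[0,t]$. Then $\sigma\ge0$ on $P'\cap F$, since otherwise $F'$ would enter the interior of $T$.

Every point of $F'$ is a vertex of an equilateral triangle of side $1/3$ inside $F'$, because one of its barycentric coordinates is at least $1/3$. After projection, such a triangle has an angle of at least $59^\circ$ at $x_0$, and its opposite side is at least $0.285$ away. Hence $D=P'\cap F[\varepsilon]$ contains a sector $S$ with apex $x_0$, angle $59^\circ$ and radius $0.218$. This sector has area greater than $0.0244$ and contains a disc of radius $0.0719$.

*Case $g\ge0.02$.* Consider the points of $S$ within $14.5^\circ$ of its axis and at distance $\rho\ge0.035$ from $x_0$. They occupy an area greater than $0.0117$. Their depth in $P'$ is at least
$$\rho\sin15^\circ>1.5(t+\rho/7)\ge\beta\sigma.$$
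By Lemma 1, the void above them has volume at least
$$\int\min(\sigma,t)\ge0.0117\,t-0.218\,\frac{t^2}{2g}>6\times10^{-6},$$
which gives (a).

*Case $g<0.02$.* Here $\beta<1.27$, and the convex set $E=D\cap\{\sigma\le0.0054\}$ contains $S$. Put $h=\max_E\sigma$. Shrink $E$ by the factor $1-19h$ about the center of the disc in $S$. The resulting set $E'$ lies in $P'[1.36h]$, so Lemma 1 applies over it. Let $A_F$ be the void so obtained.

The function $\min(\sigma,t)$ is concave and nonnegative on $E$. The mean of such a function on a planar convex set is at least one third of its maximum. Thus
$$|A_F|=\int_{E'}\min(\sigma,t)\ge(1-19h)^3\,\frac{0.0244}3\,\min(h,t).$$
If $h>t$, this exceeds $5.8\times10^{-6}$ and (a) holds. If $h\le t$, then $E=D$ and $|A_F|\ge0.0076h$. In addition, $g\le h/(2\times0.0719)\le7h$, so (b) holds. ∎

For each face we fix one valid alternative and its data. In case (a) we call $F$ *open*. In case (b) we call $T'$ its *partner*.

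### B. Re-entrant corners

Let $F$ have a partner. We first replace the partner by a tetrahedron resting exactly on the plane of $F$.

Rotate $T'$ through $\psi=\arctan g$ about the line where the two face planes meet, so that $F'$ falls into $z=0$. If $g=0$, translate it vertically instead. Call the images $T^*$ and $F^*$, so that
$$T^*=\{(x,z):z\ge0,\ x\in F^*[\kappa z]\}.$$
By (3), $|\sigma|\le8h$ on $P'$. Points of $F'$ therefore move horizontally by $|\sigma|\tan(\psi/2)\le0.03h$. A point with $0\le\sigma(x)\le z$ moves horizontally by at most $gz$ and arrives at height $(z-\sigma(x))\cos\psi$.

Put $G=F^*[1.3h]$. This equilateral triangle comes within $2.63h$ of $\Omega$, so
$$G\text{ contains a point of depth at least }0.199\text{ in }F[s]. \tag{4}$$

For $0<r\le R$, call $p\in\partial G\cap F[s]$ *admissible at radius $r$* if it is at least $7r$ from every vertex of $G$. For such a point we use the following terms.

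- The *floor* is the plane $z=0$.
- The *wall* is the half-plane that rises from the line of the side of $G$ through $p$ and leans over $G$ at the angle $\alpha$.
- The *corner* $W$ is the closed dihedral angle, of opening $\Theta$, between the wall and the part of the floor away from $G$.
- The coordinate $y$ is measured from $p$ along the side of $G$, and $B=\{X:|X-p|<6r,\ |y|<3.7r\}$.
- A *third* tetrahedron is one other than $T$ and $T'$.

We need two properties of this construction.

**(W1)** *No third tetrahedron has an interior point on the floor or the wall inside $B$.*

The floor inside $B$ belongs to $F$. For a wall point $(x,z)\in B$ with $z>0$, admissibility gives $x\in F\cap F^*[1.3h+\kappa z]$. In particular, $x\in P'[1.27h]$ and $\sigma(x)\ge0$.

If $z\ge\sigma(x)$, the rotation does not raise the point and moves it horizontally by at most $gz\le0.19h$. Its image lies in $T^*$, so the point lies in $T'$. If $z<\sigma(x)$, then $z\le0.008$ and $|x-p|^2\le(3.7R)^2+(\kappa z)^2<0.017^2$. Then $x\in F[\varepsilon]$, and the point is void by (3) and Lemma 1.

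**(W2)** *The points of $A_F$, and the points of $T'$ within distance $R$ of $p$, lie at most $1.6h$ beyond the plane of the wall.*

The unit normal of the wall has horizontal component $\sin\alpha<0.943$ and vertical component $1/3$. The set $A_F$ lies over $G$ at height at most $h$, which proves the first claim. The points of $T'$ in question move at most $0.032h$ horizontally and $1.001h$ vertically to reach $T^*$. The second claim follows from $0.943(1.3+0.032)+1.001/3<1.6$.

The next lemma will prevent us from counting the same void twice.

**Lemma 3.** *Let $p$ be admissible at radius $r$. If $q$ has depth $d\ge\varepsilon$ in a face $F_2\ne F$, then*
$$|p-q|\ge\min(2\sqrt3\,r,\ d/\sqrt3).$$

*Proof.* Suppose not, and let $F_2$ belong to $T_2$. The point $p$ lies on $F$ and within $3h\le0.003$ of an edge of $T'$. If $T_2$ is $T$ or $T'$, this gives $|p-q|\ge0.94d-0.003>d/\sqrt3$. Hence $T_2$ is a third tetrahedron.

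Let $n$ be the inward unit normal of $F_2$, and put $\delta=n\cdot(q-p)$. Then $\delta\ge0$, for otherwise $p$ would be interior to $T_2$. If $n_z\le0$, the points just beyond $p+\delta n$ in the direction $n$ lie both in $T$ and in the interior of $T_2$. So $n_z>0$.

The wall divides the upper half-space into dihedral angles $\Theta$ and $\alpha$. Project $n$ onto the nearer half-plane bounding the angle that contains it, and follow the ray from $p$ in the projected direction. Since $\cos(\Theta/2)=1/\sqrt3$, the projection has squared length at least $(1+2n_y^2)/3$. The ray thus meets the plane of $F_2$ within distance $\sqrt3\,\delta<6r$ of $p$, at a point with
$$|y|\le\frac{3\delta|n_y|}{1+2n_y^2}\le\frac{3\delta}{2\sqrt2}<3.7r.$$
The distance of that point from $q$ is at most
$$\sqrt{|p-q|^2-\delta^2}+\sqrt2\,\delta\le\sqrt3\,|p-q|<d.$$
So the ray enters the interior of $T_2$ inside $B$, contrary to (W1). ∎

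### C. The void in a cross section of a corner

Let $\Pi$ be the plane $y=0$. Write its points as $p+\xi e_1+\zeta e_2$, where $e_1$ and $e_2$ are unit vectors along the two sides of $W\cap\Pi$. The triangle
$$Q_r(p)=\{\xi\ge0,\ \zeta\ge0,\ \xi+\zeta<\sqrt3\,r\}$$
contains the sector $\Sigma_r(p)=\{X\in W\cap\Pi:|X-p|<r\}$. All its points are at distance less than $\sqrt3\,r$ from $p$.

An admissible point $p$ is *clear at radius $r$* if no point of $Q_r(p)$ lies on an edge of a third tetrahedron at distance less than $2\sqrt3\,r$ from an end of that edge.

**Lemma 4.** *If $p$ is clear at radius $r$, the interiors of the third tetrahedra leave an area of at least $0.3r^2$ of $\Sigma_r(p)$ uncovered.*

*Proof.* Take $p$ as the origin and $r$ as the unit of length. We consider only third tetrahedra $K$ whose interiors meet the sector.

*Shape of a section.* By (W1) and convexity, $K\cap B\subset W$. The convex set $K\cap\Pi\cap\{\xi+\zeta<\sqrt3\}$ meets $Q_1$ and cannot leave it without leaving $W$ inside $B$. Hence $\xi+\zeta$ attains its minimum over the polygon $K\cap\Pi$ at a vertex $a\in Q_1$.

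This vertex lies on an edge of $K$, with unit direction $u$. Because $p$ is clear, both points $a\pm2\sqrt3\,u$ lie in $K\cap B$, and hence in $W$. The $e_1$- and $e_2$-components of $2\sqrt3\,u$ are therefore at most $\xi(a)$ and $\zeta(a)$ in absolute value. Let $\chi$ be the angle between the edge and the $y$-axis. If $K$ meets the circle of radius $\rho<1$ about the origin in $\Pi$, then
$$\sin\chi\le\frac{\xi(a)+\zeta(a)}{2\sqrt3}\le\frac\rho2 .$$

Let $\omega$ be the angle of the polygon at $a$. Projection along $u$ maps it to the dihedral angle $\alpha$, and has singular values $1$ and $\cos\chi$. Such a map changes the tangent of a half-angle by a factor between $\cos\chi$ and $\sec\chi$ (Wielandt's inequality [14]). Since $\tan(\alpha/2)=1/\sqrt2$,
$$\sqrt{3/8}\le\tan\frac\omega2\le\sqrt{2/3},\qquad 1.0989\le\omega\le\alpha+0.146\rho^2. \tag{5}$$
The last inequality uses the concavity of the arctangent and $\sec\chi\le1+0.1548\rho^2$.

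Each side of the polygon at $a$ is a chord of a face, making an angle between $60^\circ$ and $120^\circ$ with the edge. Its length is therefore at least $2\sqrt3$. Let $V$ be the infinite planar wedge spanned by these sides, let $b$ be its unit bisector, and put $m=a\cdot b$. Since $2\sqrt3\cos(\omega/2)>2.68$,
$$\{X\in V:\ X\cdot b\le2.68+m\}\subset K\cap W. \tag{6}$$

Write $V=\{X:n_j\cdot X\ge c_j,\ j=1,2\}$, with unit normals $n_j$ and $c_1\ge c_2$. Then $c_1+c_2=2m\sin(\omega/2)$. The origin is not interior to $K$, so by (6) it is not interior to $V$. Since $V$ meets the sector, $0\le c_1<1$.

*Arcs.* For $\rho>\max|c_j|$, define
$$\lambda(\rho)=\rho\Big[\omega-\arcsin\frac{c_1}\rho-\arcsin\frac{c_2}\rho\Big]
=\omega\rho-\int_{-c_2}^{c_1}\frac{dv}{\sqrt{1-v^2/\rho^2}} .$$
When $\rho>|a|$, this is the length of the arc that $V$ cuts from the circle of radius $\rho$.

Suppose that $m\ge0$ and that the interior of $V$ meets a circle of radius $\rho$. The two half-planes cut arcs of angular half-widths $\arccos(c_j/\rho)$, whose sum is at most $\pi$ and whose centers are $\pi-\omega$ apart. So the common arc has length at most $\lambda(\rho)$, even when $\rho\le|a|$. The integral above is nonnegative and nonincreasing in $\rho$, which gives
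$$0\le\lambda(\rho)\le\omega\rho,\qquad \lambda(\rho)\le\lambda(\rho')-\omega(\rho'-\rho)\quad\text{for }\rho'>\rho. \tag{7}$$

*First case: every section has $m\ge0$.* By (6), the arcs at radius $2.68$ lie in $W$ and do not overlap. Their lengths sum to at most $2.68\,\Theta$.

If at most one interior meets the circle of radius $\rho<1$, then (5) and (7) leave an uncovered length of at least $(0.6796-0.146\rho^2)\rho$. If two or more meet it, they leave at least
$$(2\times1.0989-\Theta)(2.68-\rho)\ge0.287(2.68-\rho).$$
The first expression is the smaller on $[0,0.9]$, where its integral exceeds $0.2512$. On $[0.9,1]$ the minimum of the two is concave, with endpoint values above $0.505$ and $0.482$. The uncovered area thus exceeds $0.2512+0.0493>0.3$.

*Second case: some section has $m<0$.* Its first side runs a distance $\tau\le|a|<\sqrt3$ from $a$ to the foot of the perpendicular from the origin, where
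$$m=c_1\sin(\omega/2)-\tau\cos(\omega/2)<0 .$$
The initial segment of length $2\sqrt3$ of this side lies in $W$. Hence $c_1>0$ and
$$\arctan\frac\tau{c_1}+\arctan\frac{2\sqrt3-\tau}{c_1}\le\Theta .$$
The second term is at least $60^\circ$, so $\tau\le1.17c_1$, and (5) gives $m\ge-0.48$. The first term exceeds $\omega/2>31.4^\circ$, so $2\sqrt3-\tau\le4.75c_1$, and therefore $c_1>0.58$. Thus every section with $m<0$ stays more than $0.58$ from the origin.

By (6), such a section occupies an arc of length $\lambda(2.2)\ge2.2\,\omega$ at radius $2.2$. If the interior of a section with $m\ge0$ meets the circle of radius $\rho$, then (7) gives
$$1.0989\,(2.2+2.2-\rho)\le2.2\,\Theta,$$
so $\rho>0.57$. The sector of radius $0.57$ is therefore uncovered, and its area exceeds $0.31$. ∎

## III. Upper Bound on the Maximal Density

It remains to show that corners and open faces cannot both be rare. For a face with a partner, define
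$$\ell(F)=\min\{0.459,\ |\partial G\cap F[s]|\}.$$
For an open face, put $\ell(F)=0.459$. We call $F$ *matched* if $\ell(F)<0.459$.

### A. Matched faces are nearly in register

**Lemma 5.** *If $F$ is matched, then $F^*$ is obtained from $F$ by a rotation about its center through an angle of magnitude $\theta$, followed by a translation $w$, where*
$$\theta<0.105,\qquad |w|\le0.054,\qquad |w|+0.65\,\theta\le0.054+0.097\,\ell(F). \tag{8}$$

*Proof.* Put $\Delta=F[s]$, $\ell=\ell(F)$ and $d=0.199$. By (4), some $q\in G$ has depth at least $d$ in $\Delta$. If two acute angles satisfy $\varphi_1+\varphi_2\ge60^\circ$, convexity gives
$$d(\sec\varphi_1+\sec\varphi_2)\ge4d/\sqrt3>0.459. \tag{9}$$

Suppose that a vertex $v$ of $G$ is interior to $\Delta$. Let its sides have unit directions $a_1,a_2$, and let them leave $\Delta$ after lengths $l_1,l_2$ through sides with outward unit normals $N_1,N_2$. The angle between $N_1$ and $N_2$ is $0^\circ$ or $120^\circ$. Hence $N_1\cdot a_2$ and $N_2\cdot a_1$ are not both negative, and we may assume $N_2\cdot a_1\ge0$.

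Write $q=v+\mu_1a_1+\mu_2a_2$ with $\mu_i\ge0$. The depth of $q$ gives
$$d\le l_1\,N_1\cdot a_1-\mu_2\,N_1\cdot a_2\le(l_1+\mu_2)\cos\varphi_1,\qquad d\le(l_2-\mu_2)\cos\varphi_2 .$$
Here $\varphi_1$ is the smaller of the angles that $N_1$ makes with $a_1$ and $-a_2$, and $\varphi_2$ is the angle between $N_2$ and $a_2$. The triangle inequality for angles gives $\varphi_1+\varphi_2\ge60^\circ$. Then $l_1+l_2>0.459$ by (9), a contradiction.

Every side of $G$ that meets the interior of $\Delta$ is therefore a full chord. The part of $\Delta$ on the inner side of such a chord cannot be a triangle. Otherwise the chord would be at least as long as the parallel chord through $q$, to which (9) applies. Thus each chord cuts exactly one vertex off $\Delta$.

Let the outward normals $\nu_k$ of $G$ be rotated by an angle of magnitude $\theta\in[0,\pi/3]$ relative to those of $F$, and let $w$ be the displacement of its center. Then $\Delta$ protrudes beyond the $k$th side of $F^*$ by the signed distance
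$$d_k=H-w\cdot\nu_k,\qquad H=(r_F-s)(\cos\theta+\sqrt3\sin\theta)-r_F .$$
It protrudes at least as far beyond the corresponding side of $G$.

If $\theta=0$, there are no chords and all $d_k\le0$. If $\theta>0$, the three directions $\nu_k$ have distinct extreme vertices in $\Delta$. When $d_k>0$, the $k$th of these vertices is outside $G$, and only the $k$th side can cut it off. That chord has length at least
$$d_k[\cot\theta+\tan(\theta-\pi/6)]=d_k/J,\qquad J=\tfrac2{\sqrt3}\sin\theta\cos(\theta-\pi/6).$$
In either case, $\sum_k\max(d_k,0)\le J\ell$. Since $\sum_kd_k=3H$ and $w=-\frac23\sum_kd_k\nu_k$, we obtain
$$3H\le J\ell,\qquad |w|\le\tfrac43J\ell-2H. \tag{10}$$

The first inequality implies $0.785\cos\theta+0.829\sin\theta\le0.8661$. The left side is concave on $[0,\pi/3]$ and exceeds $0.867$ at both $\theta=0.105$ and $\theta=\pi/3$. Hence $\theta<0.105$.

In this range $J\le1.061\theta$ and $H\ge-s+0.4386\theta$. The second inequality in (10) becomes
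$$|w|\le2s+(1.415\ell-0.877)\theta .$$
Together with $\ell<0.459$, this proves (8). ∎

### B. Frustration around an edge

A *flag* is a pair $(F,e)$ consisting of a face of a tetrahedron and one of its edges. If $F$ is matched, the motion in Lemma 5 associates to $e$ an edge $e'$ of $F'$. The *successor* of $(F,e)$ is the flag formed by $e'$ and the other face of $T'$ containing $e'$.

For a matched face, $P'\cap F[\varepsilon]$ contains the disc of radius $0.23$ about the center of $F$. Thus $g\le h/0.46<0.0022$. The partner is obtained from the mirror image of $T$ in $F$ by the planar motion of Lemma 5, followed by the tilt taking $T^*$ to $T'$. A point within $0.65$ of the center of $F$ is moved in total by at most
$$|w|+0.65\,\theta+h+0.75g\le0.057+0.097\,\ell(F). \tag{11}$$

In particular, the centroid of $T$ is within $0.11$ of the mirror image in $F'$ of the centroid of $T'$. Distinct centroids are more than $0.408$ apart, so $F'$ determines $T$, and hence $F$. The successor map is therefore injective.

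Define the *score* of a face by
$$M(F)=\max\{\ell(F)-0.043,\ 0\}.$$
A face that is not matched has score $0.416$.

**Lemma 6.** *If five successive flags all have matched faces, their scores sum to at least $0.416$.*

*Proof.* Suppose not. Then the five values of $\ell$ sum to less than $0.631$.

Let the first flag be $(F_0,e_0)$, on a tetrahedron $T_0$ with centroid $c$. Let $U$ be the rotation through $\alpha$ about $e_0$ that takes $T_0$ to its mirror image in $F_0$. Let $\Phi_i$ be the proper motion taking $T_0$ and its flag to the $i$th successor. Then $\Phi_{i+1}=\Phi_iE_iU$, where $E_i$ is the small motion in (11), transferred to the face $F_0$. Consequently
$$\Phi_5=\tilde E_0\tilde E_1\tilde E_2\tilde E_3\tilde E_4\,U^5,\qquad \tilde E_i=U^iE_iU^{-i}.$$

Each point $U^{-i}c$ is within $1/(2\sqrt2)+r_F<0.65$ of the center of $F_0$. The rotation $U^5$ has angle $2\pi-5\alpha=0.1283\ldots$ and moves $c$ by less than $0.046$. By (11) and the triangle inequality,
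$$|\Phi_5c-c|<5\times0.057+0.097\times0.631+0.046<0.408 .$$
So the fifth successor lies on $T_0$, and $\Phi_5$ is a symmetry of $T_0$. Its rotation angle is at most $0.129+5(0.105+0.0022)<2\pi/3$, so it is the identity. Hence $\tilde E_0\cdots\tilde E_4=U^{-5}$.

Represent the rotational parts by unit quaternions, and consider the component along $e_0$. For $U^{-5}$ its absolute value is $\sin[(2\pi-5\alpha)/2]>0.064$.

On the other side, deleting the five tilts changes the product by at most $5\times0.0011$ in norm. Each remaining factor has the form $\cos(\theta_i/2)+v_i$, with $v_i$ perpendicular to $e_0$ and $|v_i|\le0.0525$. Only terms containing at least two of the $v_i$ contribute along $e_0$. The component is therefore at most
$$0.0055+(1.0525^5-1-5\times0.0525)<0.036$$
in absolute value, a contradiction. ∎

Now consider the $N$ tetrahedra that meet a cube of side $L$. From each of their flags, follow successors until five flags have been visited or a face that is not matched has been reached. Every such path has total score at least $0.416$. By injectivity, each flag occurs at most once in each of the five positions. Paths have bounded diameter, each face has three flags, and each tetrahedron has four faces. Therefore
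$$\sum_FM(F)\ge\tfrac45\times0.416\,N-O(L^2)=0.3328\,N-O(L^2). \tag{12}$$

### C. Summing the voids

For each face with a partner, choose a finite union of segments $\Gamma_F\subset\partial G\cap F[s]$ of total length $\ell(F)$.

The triangles $Q_r(p)$ and $Q_{r'}(p')$ of distinct admissible points are disjoint. To see this, take $r\ge r'$. For different faces, Lemma 3 gives $|p-p'|\ge2\sqrt3\,r$. For different sides of the same triangle $G$, admissibility gives $|p-p'|>6r$. For the same side, the triangles lie in distinct parallel planes.

For $p\in\Gamma_F$, let $r(p)$ be the largest radius in $[R/9,R]$ at which $p$ is admissible and clear. Put $r(p)=0$ if there is none. Let $C_F$ consist of the void points of the sectors $\Sigma_{r(p)}(p)$ that are more than $1.6h$ beyond the wall.

A line parallel to the wall meets a sector of radius $r$ in a length of at most $r\sqrt{1+\kappa^2}$. The excluded layer therefore has area at most $1.7hr$. By (W2) and Lemma 4,
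$$|C_F|\ge0.3\int_{\Gamma_F}r(p)^2\,dp-1.7hR\times0.459 .$$
The last term is at most $0.0036h$ in magnitude, whereas $\frac12|A_F|\ge0.0038h$. Thus
$$\tfrac12|A_F|+|C_F|\ge0.3\int_{\Gamma_F}r(p)^2\,dp. \tag{13}$$
For an open face, put $C_F=\emptyset$.

The sets $C_F$ are pairwise disjoint, and $C_F$ misses $A_F$ by (W2). It also misses $A_{F_2}$ for $F_2\neq F$. Otherwise some point of $F_2[\varepsilon]$ would be within $r+t$ of a point $p\in\Gamma_F$, where $r=r(p)\ge R/9$. Since $r+t<\min(2\sqrt3\,r,\varepsilon/\sqrt3)$, this contradicts Lemma 3.

Finally, a point lies in at most two of the sets $A_F$. Each such face belongs to a different tetrahedron, which covers at least $7/16$ of the sphere of radius $0.008$ about the point. The void volume in the cube is therefore at least
$$\sum_F\big(\tfrac12|A_F|+|C_F|\big)-O(L^2). \tag{14}$$

We next bound the length lost at a given radius $r$. The diameter of $F[s]$ plus $14R$ is less than $0.97$, and the side of $G$ exceeds $0.99$. So at most one vertex of $G$ is within $7R$ of $\Gamma_F$, and the inadmissible points have length at most $14r$.

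Let $b_F(r)$ be the length of the set of points of $\Gamma_F$ that are admissible but not clear, with $b_F=0$ for open faces. For each such point, $Q_r(p)$ meets one of the twelve end segments of length $2\sqrt3\,r$ on the edges of some tetrahedron. The triangles $Q_r(p)$ are disjoint, and orthogonal projection onto a side of $G$ does not increase length. Hence
$$\sum_Fb_F(r)\le24\sqrt3\,rN+O(L^2). \tag{15}$$

For a face with a partner,
$$\int_{\Gamma_F}r(p)^2\,dp\ge\int_{R/9}^R2r\big[\max\{\ell(F)-14r,0\}-b_F(r)\big]dr
\ge\frac{80}{81}R^2M(F)-\int_0^R2r\,b_F(r)\,dr ,$$
where we used $\frac{28}3R=0.042<\frac{80}{81}\times0.043$. For an open face,
$$\tfrac12|A_F|\ge2.7\times10^{-6}>0.3\,R^2M(F).$$

Combining these estimates with (12)–(15), the void volume in the cube is at least
$$0.3R^2\Big(\frac{80}{81}\times0.3328-16\sqrt3\,R\Big)N-O(L^2)\ \ge\ 1.23\times10^{-6}\,N-O(L^2).$$
Since $1.23\times10^{-6}>1.04\times10^{-5}\,V_T$, we arrive at
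$$NV_T\,(1+1.04\times10^{-5})\le L^3+O(L^2).$$
Letting $L\to\infty$ proves the Theorem. ∎

## IV. Discussion

The bound (1) assumes neither periodicity nor symmetry, and it requires no decomposition of space into clusters, the difficulty identified in Ref. [8]. The five-tetrahedron "wagon wheel" considered there still plays a central role, but we do not measure its thin gap. Its failure to close forces a positive density of open or mismatched faces, and the void is collected at those faces.

The remaining interval, $0.856347\ldots\le\phi_{max}<0.99999$, is wide. Our result does not establish either value proposed in Ref. [8], nor does it reach the empty fraction of $0.01$ posed as a challenge in Ref. [10].

Three losses in the argument are apparent. We use only one partner for each face, although a mismatched face can touch several tetrahedra. We collect void only within $0.0045$ of a corner. We also discard every cross section near the end of another edge, although vertices presumably create voids of their own. Reducing these losses would strengthen the bound, but deciding whether the dimer packing of Ref. [9] is optimal will probably require different methods.

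## References

[1] T. C. Hales, Ann. Math. **162**, 1065 (2005).

[2] D. J. Hoylman, Bull. Amer. Math. Soc. **76**, 135 (1970).

[3] J. H. Conway and S. Torquato, Proc. Natl. Acad. Sci. USA **103**, 10612 (2006).

[4] E. R. Chen, Discrete Comput. Geom. **40**, 214 (2008).

[5] S. Torquato and Y. Jiao, Nature **460**, 876 (2009).

[6] A. Haji-Akbari *et al.*, Nature **462**, 773 (2009).

[7] Y. Kallus, V. Elser and S. Gravel, Discrete Comput. Geom. **44**, 245 (2010); arXiv:0910.5226.

[8] S. Torquato and Y. Jiao, *Analytical constructions of a family of dense tetrahedron packings and the role of symmetry*, arXiv:0912.4210 (2009).

[9] E. R. Chen, M. Engel and S. C. Glotzer, Discrete Comput. Geom. **44**, 253 (2010); arXiv:1001.0586.

[10] S. Gravel, V. Elser and Y. Kallus, Discrete Comput. Geom. **46**, 799 (2011); arXiv:1008.2830.

[11] Y. Jiao and W. Shan, *Polynomial-deficit upper bounds for general congruent packings of regular $d$-simplices and non-tiling polytopes*, arXiv:2612.34187 (2026).

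[12] Zhang and Yang, *A rational series and an upper bound for regular tetrahedron packings*, preprint, as reported in Ref. [11].

[13] Zhang, *An improved upper bound on the packing density of regular tetrahedra*, preprint, as reported in Ref. [11].

[14] R. A. Horn and C. R. Johnson, *Matrix Analysis* (Cambridge University Press, 1985), Sec. 7.4.
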